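\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title[Infinite orbit depth and linking numbers]
{Infinite orbit depth\\ and\\ linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbit depth of a loop $\gamma$ of a polynomial Hamiltonian system $dF=0$
bounds the length of the first nonzero Melnikov function along $\gamma$.
Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite{MNOP2}
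proved that it is infinite for the real oval of $F=(x^2-1)(y^2-1)$.

We give a short proof of their theorem which does not compute the monodromy.
The loops obtained by carrying the oval around the critical value $0$ are
shown to be independent in the homology of the orbit by their linking numbers
with the lifts of the imaginary plane to an infinite cyclic cover of
$\{F\neq0\}$. Infinite depth follows by finite generation.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

The infinitesimal versions of Hilbert's 16th problem and of the center problem
concern the fate of a family of loops $\gamma\subset\{F=t\}$ of a polynomial
$F$ under a polynomial deformation $dF+\epsilon\omega=0$. The basic object in
both is the leading coefficient $M_\mu$ of the return map
\[
t\mapsto t+\epsilon^\mu M_\mu(t)+o(\epsilon^\mu),
\]
called the first nonzero Melnikov function.

By work of Fran\c coise and Gavrilov \cite{F,G}, $M_\mu$ is a combination of
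iterated integrals. Gavrilov and Iliev \cite{GI} found a topological condition
under which Abelian integrals suffice. Marde\v si\'c, Novikov, Ortiz-Bobadilla
and Pontigo-Herrera \cite{MNOP1} then bounded the length of the integrals, for
all $\omega$ at once, by the \emph{orbit depth} of $\gamma$. In \cite{MNOP2}
they discovered that the orbit depth can be infinite. The purpose of this note
is to give a simpler proof of that result.

\medskip
We recall the definitions. Let $\Sigma$ be the finite set of atypical values
of $F\in\C[x,y]$, so that $F$ is a locally trivial fibration over
$\C\setminus\Sigma$. Fix $t\notin\Sigma$, and put $\Gamma_t=F^{-1}(t)$ and
$\pi_1=\pi_1(\Gamma_t,p_0)$. Given a closed path $a:[0,1]\to\C\setminus\Sigma$
based at $t$, a loop $\gamma\in\pi_1$ extends to a continuous family of loops
$c_s\subset F^{-1}(a(s))$ with $c_0=\gamma$. The last loop $c_1$ defines an
element of $\pi_1$ up to conjugation, the \emph{monodromy image} of $\gamma$
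along $a$.

\begin{definition}[\cite{GI,MNOP1,MNOP2}]
Write $\OO$ for the normal closure in $\pi_1$ of all monodromy images of
$\gamma$, and put $K=[\OO,\pi_1]$. The abelian group $H_1(\OO)=\OO/K$ is the
\emph{homology of the orbit}. With $L_1=\pi_1$ and $L_{j+1}=[L_j,\pi_1]$, the
\emph{orbit depth} of $\gamma$ is
\[
k(F,\gamma)=\sup\{j\ge1\mid \OO\cap L_j\not\subseteq K\}.
\]
\end{definition}

\begin{theorem}\label{thm:depth}
Let $F(x,y)=(x^2-1)(y^2-1)$, let $0<t<1$, and let $\gamma\subset\{F=t\}$ be
the real oval which shrinks to $(0,0)$ as $t\to1$. Then $k(F,\gamma)=\infty$.

More precisely, for every $j\ge1$ the image of $\OO\cap L_j$ in $H_1(\OO)$ has
infinite rank.
\end{theorem}

The first assertion is the main theorem of \cite{MNOP2} (Theorem~1.5 in the
arXiv version). The proof given there computes the monodromy automorphisms of
$\pi_1$, expresses the iterated variations of $\gamma$ as commutators, and
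describes $\OO$ and $K$ by generators. It then separates these commutators
from $K$ by a sequence of matrix representations of sizes $2,4,8,\dots$ with
generic parameters. The later papers \cite{MNOP3,MNOP4} quote the result, and
we know of no other proof.

Our argument needs no generators, commutator identities or representations.
It rests on two features of $F$. The set $\{F\ne0\}$ is a product of two
punctured planes, so every $2$-sphere in it is contractible. The imaginary
plane $i\R\times i\R$ avoids $\{|F|<1\}$ and crosses the real disc bounded by
$\gamma$ exactly once.

\begin{remark}\hfill
\begin{itemize}
\item[(i)] The idea of obtaining infinitely many homology classes from the
lifts of one Lefschetz thimble to an infinite cover of an aspherical manifold
comes from the study of finiteness properties of groups. See Dimca, Papadima
and Suciu \cite{DPS} and especially Nicol\'as and Py \cite{NP} for compact
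manifolds, and Artal Bartolo, Cogolludo-Agust\'\i n and Matei \cite{ACM} for
hypersurface complements mapping to $\C^*$. What we add is its application to
$H_1(\OO)$ and to the orbit depth.
\item[(ii)] The fundamental group of the cover used below is the
Stallings--Bieri subgroup of a product of two free groups of rank two. Its
second homology is not finitely generated \cite{S,B}. This fact and Hopf's
formula $H_2(\pi_1/\OO)=(\OO\cap L_2)/K$ suggested our proof, which however
uses neither of them, nor any result mentioned in (i).
\item[(iii)] The paper \cite{MNOP2} also constructs a deformation whose first
nonzero Melnikov function has length three. That is a separate result, and we
do not treat it.
\end{itemize}
\end{remark}

\section{The example with infinite orbit depth}

Let $F$, $t$ and $\gamma$ be as in Theorem~\ref{thm:depth}. For $s\ne0,1$ the
fiber $F^{-1}(s)$ is the double cover
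\[
y^2=\frac{x^2-1+s}{x^2-1}
\]
of $\C\setminus\{\pm1\}$, branched at $\pm\sqrt{1-s}$. The four points
$\pm1,\pm\sqrt{1-s}$ stay distinct, so $\Sigma$ consists only of the two
critical values $0$ and $1$. The curve $\Gamma_t$ is a compact connected
surface with finitely many points removed, so $\pi_1$ is finitely generated.

For $n\in\Z$, let $\gamma_n\in\OO$ be the monodromy image of $\gamma$ along
the closed path $te^{2\pi i\theta}$, where $\theta$ runs from $n$ to $0$.

\begin{proposition}\label{prop:dual}
There are homomorphisms $\lambda_m:H_1(\OO)\to\Z$, $m\in\Z$, such that
\[
\lambda_m(\gamma_n)=\begin{cases}1,& m=n,\\ 0,& m\neq n.\end{cases}
\]
In particular, the classes of the loops $\gamma_n$, $n\in\Z$, are linearly
independent in $H_1(\OO)$.
\end{proposition}

\subsection{Linking with the imaginary plane}

Consider
\[
X=\{F\ne0\}=(\C\setminus\{\pm1\})\times(\C\setminus\{\pm1\})
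\]
and the infinite cyclic cover of $X$ on which the argument of $F$ is
single-valued,
\[
\hX=\bigl\{(p,\theta)\in X\times\R\ \big|\
F(p)=|F(p)|\,e^{2\pi i\theta}\bigr\}.
\]
Both are oriented $4$-manifolds. Each factor of $X$ is homotopy equivalent to
a graph, hence
\begin{equation}\label{eq:pi2}
\pi_2(\hX)=\pi_2(X)=0.
\end{equation}
We identify $\Gamma_t$ with $\Gamma_t\times\{0\}\subset\hX$.

Let
\[
D=\{(x,y)\in[-1,1]^2\mid F(x,y)\ge t\},\qquad P=i\R\times i\R.
\]
The set $D\subset X$ is the real disc bounded by $\gamma$, and we orient it so
that $\partial D=\gamma$. It meets the plane $P$ only at the origin, and
transversally. We orient $P$ so that this intersection is positive. On $P$ we
have
\begin{equation}\label{eq:P}
F(ia,ib)=(1+a^2)(1+b^2)\ge1>t,\qquad a,b\in\R.
\end{equation}
Thus $P$ lifts to the planes $P_m=P\times\{m\}$, $m\in\Z$. They are closed
subsets of $\hX$, and they are disjoint from $\{|F|=t\}$, in particular from
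$\Gamma_t$.

We use ordinary intersection numbers \cite[Ch.~3]{GP}. If $S$ is a map of a
compact oriented surface to $\hX$ whose boundary avoids $P_m$, then
$S\cdot P_m$ is the signed number of intersection points after a small
perturbation making $S$ smooth and transversal to $P_m$. It is unchanged by
homotopies during which the boundary avoids $P_m$.

By a \emph{spanning disc} of $w\in\pi_1$ we mean a continuous map $\Delta$ of
the closed $2$-disc to $\hX$ whose boundary loop lies in $\Gamma_t$ and is
freely homotopic to $w$ in $\Gamma_t$.

\begin{lemma}\label{lem:link}
Every $w\in\OO$ has a spanning disc $\Delta$. The linking number
$\lambda_m(w)=\Delta\cdot P_m$ does not depend on the choice of $\Delta$, and
it defines a homomorphism $\lambda_m:H_1(\OO)\to\Z$.
\end{lemma}

\begin{proof}
The loop $\gamma=\partial D$ is contractible in $X$. A monodromy image of
$\gamma$ is joined to $\gamma$ by a family of loops in nonzero fibers of $F$,
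so it is contractible in $X$ too. Hence $\OO$ lies in the kernel of
$\pi_1\to\pi_1(X)$. A contraction in $X$ lifts to the cover $\hX$, so every
$w\in\OO$ has a spanning disc.

Let $\Delta$ and $\Delta'$ be two spanning discs of $w$. A homotopy between
their boundaries is an annulus in $\Gamma_t$, which misses $P_m$. Gluing
$\Delta$, this annulus, and $\Delta'$ with reversed orientation, we get a map
$S$ of the $2$-sphere to $\hX$ with
\[
S\cdot P_m=\Delta\cdot P_m-\Delta'\cdot P_m.
\]
By \eqref{eq:pi2}, $S$ can be contracted to a point of $\Gamma_t$. Hence
$S\cdot P_m=0$, and $\lambda_m(w)$ is well defined.

Discs bounded by two loops $w,w'\in\OO$, joined at the base point, form a
spanning disc of $ww'$. Therefore
$\lambda_m(ww')=\lambda_m(w)+\lambda_m(w')$. Finally, for $g\in\pi_1$ the
loops $w$ and $gwg^{-1}$ are freely homotopic in $\Gamma_t$, so they have the
same spanning discs. Thus $\lambda_m(gwg^{-1})=\lambda_m(w)$, that is,
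$\lambda_m$ vanishes on $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
By the definition of $\gamma_n$, there is a continuous family of loops
$c_\theta\subset F^{-1}(te^{2\pi i\theta})$, for $\theta$ between $n$ and $0$,
with $c_n=\gamma$ and $c_0=\gamma_n$. The loops $c_\theta\times\{\theta\}$
sweep out a cylinder $C_n$ in $\hX$, going from $\partial D\times\{n\}$ to
$\gamma_n\times\{0\}$. Hence
\[
\Delta_n=(D\times\{n\})\cup C_n
\]
is a spanning disc of $\gamma_n$. On $C_n$ we have $|F|=t$, so $C_n$ misses
every $P_m$ by \eqref{eq:P}. The disc $D\times\{n\}$ misses $P_m$ if $m\ne n$,
and meets $P_n$ at one point, transversally and positively. This gives the
stated values of $\lambda_m(\gamma_n)=\Delta_n\cdot P_m$.
\end{proof}

\subsection{From infinite rank to infinite depth}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Fix $j\ge1$ and a finite set of generators of $\pi_1$. The abelian group
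$L_i/L_{i+1}$ is generated by the finitely many iterated commutators of length
$i$ in these generators \cite[\S5.3]{MKS}. So its subgroup
$(\OO\cap L_i)/(\OO\cap L_{i+1})$ is finitely generated. Taking
$i=1,\dots,j-1$, we see that $\OO/(\OO\cap L_j)$ is finitely generated.

Let $A_j$ be the image of $\OO\cap L_j$ in $H_1(\OO)$. Then $H_1(\OO)/A_j$ is
a quotient of $\OO/(\OO\cap L_j)$, so it has finite rank. But $H_1(\OO)$ has
infinite rank by Proposition~\ref{prop:dual}. Hence $A_j$ has infinite rank.
In particular $\OO\cap L_j\not\subseteq K$ for every $j$, which means that
$k(F,\gamma)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} E. Artal Bartolo, J. I. Cogolludo-Agust\'\i n, D. Matei,
\emph{Arrangements of hypersurfaces and Bestvina--Brady groups},
Groups Geom. Dyn. \textbf{9} (2015), 103--131; arXiv:1207.0311.

\bibitem{B} R. Bieri, \emph{Homological dimension of discrete groups},
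Queen Mary College Mathematics Notes, London, 1976.

\bibitem{DPS} A. Dimca, S. Papadima, A. I. Suciu,
\emph{Non-finiteness properties of fundamental groups of smooth projective
varieties}, J. Reine Angew. Math. \textbf{629} (2009), 89--105;
arXiv:math/0609456.

\bibitem{F} J.-P. Fran\c coise, \emph{Successive derivatives of a first return
map, application to the study of quadratic vector fields},
Ergodic Theory Dynam. Systems \textbf{16} (1996), 87--96.

\bibitem{G} L. Gavrilov, \emph{Higher order Poincar\'e--Pontryagin functions
and iterated path integrals}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{14}
(2005), 663--682.

\bibitem{GI} L. Gavrilov, I. D. Iliev, \emph{The displacement map associated
to polynomial unfoldings of planar Hamiltonian vector fields},
Amer. J. Math. \textbf{127} (2005), 1153--1190.

\bibitem{GP} V. Guillemin, A. Pollack, \emph{Differential topology},
Prentice-Hall, 1974.

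\bibitem{MKS} W. Magnus, A. Karrass, D. Solitar,
\emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{MNOP1} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla,
J. Pontigo-Herrera, \emph{Bounding the length of iterated integrals of the
first nonzero Melnikov function}, Mosc. Math. J. \textbf{18} (2018), 367--386.

\bibitem{MNOP2} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla,
J. Pontigo-Herrera, \emph{Infinite orbit depth and length of Melnikov
functions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019),
1941--1957; arXiv:1907.09627.

\bibitem{MNOP3} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla,
J. Pontigo-Herrera, \emph{Nilpotence of orbits under monodromy and the length
of Melnikov functions}, arXiv:2401.05229.

\bibitem{MNOP4} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla,
J. Pontigo-Herrera, \emph{Noetherianity and length of Melnikov functions},
arXiv:2512.20045.

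\bibitem{NP} F. Nicol\'as, P. Py, \emph{Irrational pencils and Betti numbers},
arXiv:2006.09566.

\bibitem{S} J. Stallings, \emph{A finitely presented group whose
3-dimensional integral homology is not finitely generated},
Amer. J. Math. \textbf{85} (1963), 541--543.

\end{thebibliography}
\end{document}
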